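\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Frequency and complexity of integrality]{On the frequency and the complexity of integrality for factorial ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_1,\dots,b_L$ be random positive integers with sum $N+1$, where $N\geq 2^L$. We prove that the ratios $(Nn)!\,n!/\prod_j(b_jn)!$ are all integers with probability $e^{-N/L!}+o(1)$ as $L\to\infty$. We also determine the complexity of the three classical integrality problems for hypergeometric series. Integrality of factorial ratios and global boundedness of hypergeometric series are coNP-complete. For every prime $p$, the $p$-integrality of factorial ratios is PSPACE-complete.
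\end{abstract}
\maketitle

\section{Introduction}

Landau \cite{L} showed that a ratio of factorials of linear forms is always an integer exactly when a certain step function is nonnegative. Dwork \cite{D} studied integrality at one prime, which is what the construction of unit roots requires. Christol \cite{C1} characterized the hypergeometric series that become integral after rescaling. Adolphson and Sperber \cite{AS} express Landau's condition through the interior lattice points of a cone, and deduce from it the integrality of a whole family of $A$-hypergeometric series.

These criteria do not say which parameters satisfy them. The answer is known when the denominator has one factorial more than the numerator, the case of height one. Building on an observation of Rodriguez-Villegas \cite{R}, Bober \cite{B} proved that there are three infinite families and $52$ sporadic ratios. The best known of the latter is Chebyshev's ratio
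\[ \frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}. \]
Bell and Bober \cite{BB} bounded the number of factorials in terms of the height. Borisov \cite{Bo} and Soundararajan \cite{S} obtained structure theorems for each fixed height. Caruso and F\"urnsinn \cite{CF} have recently given algorithms for global boundedness and for $p$-adic valuations of hypergeometric series.

We consider what happens when the height is unrestricted, and find a different picture. For ratios of Chebyshev's shape with $L$ factorials in the denominator, integrality is the rule until the parameters reach size $L!$, and it then disappears according to a Poisson law (Theorem~\ref{A}). Integrality of ratios of this same shape is coNP-complete, as is Christol's condition (Theorem~\ref{B}). So unless $\mathrm{NP}=\mathrm{coNP}$, no classification can supply every integral ratio with a certificate that can be checked in polynomial time, as Bober's list does in height one. Integrality at a single prime is PSPACE-complete (Theorem~\ref{C}), and its first failure can come extremely late (Corollary~\ref{Cor}). We know of no earlier limit law or completeness theorem for these problems.

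Several of the ideas have precedents. The passage from ratios to cyclic groups in Lemma~\ref{crit} is that of Borisov \cite{Bo}; see also \cite{SS}. Kantor \cite{K} used counting to produce lattice-free simplices. The moment computation is modeled on the Poisson law for short vectors of random lattices \cite{Ro,So}. Satisfiability was encoded by residues and fractional parts in \cite{SM,La}, and bounded-space computation was encoded by translation-invariant constraints in \cite{O}.

We do not give a geometric explanation of integrality. Christol's conjecture \cite{C2} predicts that the generating series of an integral ratio is the diagonal of a rational function. We do not settle this for the ratios counted in Theorem~\ref{A}.

\section{Results}

Let ${\mathbb N}$ denote the nonnegative integers. For real $x$, let $\{x\}\in[0,1)$ and $\langle x\rangle\in(0,1]$ be the representatives of $x$ modulo ${\mathbb Z}$. A {\it factorial ratio\/} is a function
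\begin{equation}\label{E}
E(m)=\frac{\prod_{j=1}^J C_j(m)!}{\prod_{k=1}^K D_k(m)!},\qquad m\in{\mathbb N}^r,
\end{equation}
where the $C_j$ and $D_k$ are linear forms with coefficients in ${\mathbb N}$ and $\sum_jC_j=\sum_kD_k$. It is {\it integral\/} (resp.\ {\it $p$-integral\/}) if all its values are. The function
\[ \Phi(x)=\sum_j\lfloor C_j(x)\rfloor-\sum_k\lfloor D_k(x)\rfloor \]
is periodic modulo ${\mathbb Z}^r$, and Legendre's formula gives
\begin{equation}\label{Leg}
\ord_pE(m)=\sum_{k\geq1}\Phi(m/p^k).
\end{equation}
Landau's theorem \cite{L} states that $E$ is integral if and only if $\Phi\geq 0$ on $[0,1)^r$.

We say that a ratio in one variable has {\it Chebyshev's shape\/} if it is
\begin{equation}\label{Eb}
E_b(n)=\frac{(Nn)!\,n!}{(b_1n)!\cdots(b_Ln)!},\qquad b_1+\dots+b_L=N+1,
\end{equation}
with $L\geq3$ and all $b_j\geq1$. Call $m\in\{2,\dots,N-1\}$ an {\it obstruction\/} for $b$ if
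\begin{equation}\label{obs}
\sum_{j=1}^{L-1}\Big\langle\frac{mb_j}{N}\Big\rangle<\frac mN.
\end{equation}

\begin{lemma}\label{crit}
The ratio $E_b$ is integral if and only if $b$ has no obstruction. Condition \eqref{obs} is equivalent to $\sum_{j=1}^L\langle mb_j/N\rangle=m/N$.
\end{lemma}

\begin{proof}
For $1\leq m\leq N$ put $\sigma_m=\sum_{j=1}^L\langle mb_j/N\rangle-m/N$. This is an integer greater than $-1$. Since the last summand lies in $(0,1]$, we have $\sigma_m=0$ if and only if \eqref{obs} holds. This never happens for $m=1$ or $m=N$. On the interval $[(m-1)/N,m/N)$ the function $\Phi$ is nonincreasing, and its last value is
\[ m-1-\sum_{j=1}^L\Big(\frac{mb_j}N-\Big\langle\frac{mb_j}N\Big\rangle\Big)=\sigma_m-1. \]
Now apply Landau's theorem.
\end{proof}

There are $\binom N{L-1}$ vectors $b$ as in \eqref{Eb}. Let $\pi(L,N)$ be the proportion of them for which $E_b$ is integral.

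\begin{theorem}\label{A}
One has
\[ \lim_{L\to\infty}\ \sup_{N\geq 2^L}\big|\pi(L,N)-e^{-N/L!}\big|=0. \]
More precisely, if $N\geq2^L$ and $N/L!\to\lambda<\infty$, then the number of obstructions for a uniformly random $b$ converges in distribution to a Poisson variable of mean~$\lambda$.
\end{theorem}

For the next statement, let $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k$ be rational numbers in $(0,1]$ with $\beta_k=1$ and $\alpha_i\neq\beta_j$ for all $i,j$. The series
\begin{equation}\label{hyp}
f(z)=\sum_{n=0}^\infty\frac{(\alpha_1)_n\cdots(\alpha_k)_n}{(\beta_1)_n\cdots(\beta_k)_n}z^n
\end{equation}
is {\it globally bounded\/} if $f(cz)\in{\mathbb Z}[[z]]$ for some integer $c\geq1$. By Christol's theorem (\cite{C1}; see also \cite{DRR}), this holds if and only if
\begin{equation}\label{Chr}
\#\{i\mid\langle t\alpha_i\rangle\leq x\}\geq\#\{j\mid\langle t\beta_j\rangle\leq x\}
\end{equation}
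for all $x\in(0,1]$ and all integers $t$ prime to the denominators of the parameters.

In the decision problems below, the ratio \eqref{E} is given by listing its linear forms, repetitions included, with coefficients written in binary. We use the terminology of \cite{GJ}.

\begin{theorem}\label{B}
{\rm(a)} Deciding whether a factorial ratio is integral is coNP-complete. This remains true for ratios in one variable of Chebyshev's shape.

{\rm(b)} Deciding whether the series \eqref{hyp} is globally bounded is coNP-complete. This remains true when $(\beta_1,\dots,\beta_k)=(\frac12,1,\dots,1)$ and the numerators and denominators of the $\alpha_i$ are written in unary.
\end{theorem}

\begin{theorem}\label{C}
For every prime $p$, deciding whether a factorial ratio is $p$-integral is PSPACE-complete. This remains true for ratios in one variable.
\end{theorem}

The construction used for Theorem~\ref{C} has a purely arithmetic consequence.

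\begin{corollary}\label{Cor}
For every prime $p$ there is $c>0$ with the following property. For arbitrarily large $X$ there is a factorial ratio $E$ in one variable, with $O(\log^3X)$ factorials and all coefficients at most $X$, such that $E$ is not $p$-integral but $E(n)$ is $p$-integral for all $n<\exp(X^c)$.
\end{corollary}

{\bf Remark.} The height $K-J$ must be unbounded in Theorem~\ref{B}(a). For integral ratios in one variable of fixed height, the number of factorials left after cancellation is bounded \cite{BB}. The existence of $x$ with $\Phi(x)<0$ is then an integer program in a bounded number of variables, which can be solved in polynomial time \cite{Le}.

\section{Subgroups of tori}

In this section and the next we put
\[ d=L-1,\qquad H=L^{10},\qquad\varepsilon=L^{-4},\qquad{\mathbb T}={\mathbb R}/{\mathbb Z}, \]
and assume $N\geq2^L$. We fix $k\geq1$. Constants may depend on $k$, and $L$ is large in terms of $k$.

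Let $\Delta(s)$ be the image in ${\mathbb T}^d$ of the simplex $\{y\in{\mathbb R}^d\mid y_j>0,\ \sum_jy_j<s\}$. For $s\geq0$ its volume is at most $s^d/d!$, with equality when $s\leq1$. Put $m_0=N+1$. For $m_1,\dots,m_k\in\{2,\dots,N-1\}$ write ${\bf m}=(m_0,\dots,m_k)$ and $s_i=m_i/N$. With $v$ uniformly distributed in $({\mathbb Z}/N{\mathbb Z})^d$, define
\[ P({\bf m})=\Pr\big(m_iv/N\in\Delta(s_i)\text{ for }i=0,\dots,k\big). \]

Let $\Lambda({\bf m})\subseteq{\mathbb Z}^{k+1}$ be the group generated by the vectors $h$ with $|h_i|\leq H$ for all $i$ and $\sum_ih_im_i\equiv0\pmod N$. Let $G({\bf m})\subseteq{\mathbb T}^{k+1}$ be its annihilator. We compare two random $(k+1)\times d$ matrices over ${\mathbb T}$. The first is $y=(m_iv_j/N)_{i,j}$. The second, $z$, has independent columns distributed according to Haar measure on $G({\bf m})$. For a set ${\mathcal A}$ of such matrices, put ${\mathcal A}^\varepsilon={\mathcal A}+[-\varepsilon,\varepsilon]^{(k+1)d}$.

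\begin{lemma}\label{smooth}
For every open set ${\mathcal A}$,
\[ \Pr(y\in{\mathcal A})\leq\Pr(z\in{\mathcal A}^\varepsilon)+e^{-L^2},\qquad\Pr(z\in{\mathcal A})\leq\Pr(y\in{\mathcal A}^\varepsilon)+e^{-L^2}. \]
\end{lemma}

\begin{proof}
Let $\eta$ be a matrix, independent of $y$ and $z$, whose entries are independent with density proportional to $\cos^{2H}(\pi t)$. This density is a trigonometric polynomial of degree $H$. If $|h_i|\leq H$ for all $i$, then the Fourier coefficient at $h$ of a column of $y$ is $1$ when $h\in\Lambda({\bf m})$ and $0$ otherwise. The same is true for a column of $z$. Hence $y+\eta$ and $z+\eta$ have the same distribution.

We have $\int_{\mathbb T}\cos^{2H}(\pi t)\,dt\geq1/(2H+1)$, and $\cos(\pi t)\leq e^{-\pi^2t^2/2}$ for $|t|\leq\frac12$. So the probability that some entry of $\eta$ lies outside $[-\varepsilon/2,\varepsilon/2]$ is at most
\[ (k+1)d(2H+1)e^{-\pi^2L^2/4}\leq\tfrac12e^{-L^2}. \]
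Therefore
\begin{align*}
\Pr(y\in{\mathcal A})&\leq\Pr(y+\eta\in{\mathcal A}^{\varepsilon/2})+\tfrac12e^{-L^2}\\
&=\Pr(z+\eta\in{\mathcal A}^{\varepsilon/2})+\tfrac12e^{-L^2}\leq\Pr(z\in{\mathcal A}^\varepsilon)+e^{-L^2}.
\end{align*}
The second inequality follows by symmetry.
\end{proof}

Write ${\bf 1}=(1,\dots,1)$. With the same notation for neighborhoods in ${\mathbb T}^d$,
\begin{equation}\label{nbhd}
\Delta(s)^\varepsilon\subseteq\Delta(s+2d\varepsilon)-\varepsilon{\bf 1},\qquad\big(\Delta(s-2d\varepsilon)+\varepsilon{\bf 1}\big)^\varepsilon\subseteq\Delta(s).
\end{equation}
If $\Lambda({\bf m})=0$, then $z$ is uniformly distributed, and we get the following estimate.

\begin{corollary}\label{generic}
If $\Lambda({\bf m})=0$, then
\[ \prod_{i=0}^k\frac{\max(s_i-2d\varepsilon,0)^d}{d!}-e^{-L^2}\leq P({\bf m})\leq\prod_{i=0}^k\frac{(s_i+2d\varepsilon)^d}{d!}+e^{-L^2}. \]
\end{corollary}

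When $G({\bf m})$ has dimension $g\leq k$, only $g$ of the rows of $z$ are independent. The main step is to show that any further row still costs an exponentially small factor.

\begin{proposition}\label{degenerate}
There is $c>0$ such that, if $m_1,\dots,m_k$ are distinct and $\Lambda({\bf m})$ has rank $k+1-g\geq1$, then
\[ P({\bf m})\leq e^{-cL}(d!)^{-g}+e^{-L^2}. \]
\end{proposition}

\begin{proof}
For $\theta\in G({\bf m})$ put $\xi_i(\theta)=L\{\theta_i+\varepsilon\}\in[0,L)$. Let $z_1,\dots,z_d$ be the columns of $z$. Since $L(s_i+2d\varepsilon)\leq L+1$, Lemma~\ref{smooth} and \eqref{nbhd} reduce us to bounding
\[ P'=\Pr\bigg(\sum_{j=1}^d\xi_i(z_j)\leq L+1\text{ for all }i\bigg). \]
Choose a set $I$ of $g$ indices such that the characters $\theta_i$, $i\in I$, of $G({\bf m})$ are linearly independent over ${\mathbb Z}$. They are then independent and uniform under Haar measure. Fix $l\notin I$.

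Let ${\mathbb E}'$ denote expectation for the probability measure on $G({\bf m})$ whose density is proportional to $\exp(-\sum_{i\in I}\xi_i)$. Under this measure the $\xi_i$, $i\in I$, are independent with density $e^{-t}/(1-e^{-L})$ on $[0,L)$. For $0<w\leq\frac12$, Markov's inequality gives
\[ P'\leq e^{(g+w)(L+1)}\big(L^{-g}\,{\mathbb E}'e^{-w\xi_l}\big)^d. \]
By Stirling's formula this is at most $L^{O(1)}(d!)^{-g}\big(e^w{\mathbb E}'e^{-w\xi_l}\big)^d$. So it suffices to choose $w$ such that
\begin{equation}\label{gap}
e^w\,{\mathbb E}'e^{-w\xi_l}\leq1-c',
\end{equation}
where $c'>0$ depends only on $k$.

Let $q\geq1$ be minimal such that $q\theta_l=\sum_{i\in I}h_i\theta_i$ on $G({\bf m})$ for some integers $h_i$. Then $\theta_l$ has order $q$ on the finite subgroup where all $\theta_i$, $i\in I$, vanish. Hence, conditionally on $(\theta_i)_{i\in I}$, it is uniform on a coset of $\frac1q{\mathbb Z}/{\mathbb Z}$. This holds for the new measure too, since its density depends only on $(\theta_i)_{i\in I}$. There are three cases. In the first two we use the inequality $1/(1-e^{-x})\leq1+1/x$ for $x>0$.

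Suppose $q\geq2$. Then
\[ {\mathbb E}'e^{-w\xi_l}\leq\frac1q\sum_{j\geq0}e^{-wLj/q}\leq\frac12+\frac1{wL}. \]
Since $e^{1/2}/2<0.83$, we get \eqref{gap} with $w=\frac12$.

Suppose $q=1$ and $|h_i|\geq3$ for some $i$. Condition on the other $\theta_{i'}$, $i'\in I$. Then $\xi_l$ is $h_i\xi_i$ plus a constant, reduced modulo $L$. Its density is at most
\[ \frac1{|h_i|(1-e^{-L})}\sum_{j\geq0}e^{-jL/|h_i|}\leq\frac{1/3+1/L}{1-e^{-L}}=:\varrho. \]
Among nonnegative variables with density at most $\varrho$, the expectation of $e^{-w\xi}$ is largest for the uniform distribution on $[0,1/\varrho]$. For $w=\frac12$ the left-hand side of \eqref{gap} is thus at most $\frac23e^{1/2}(1-e^{-3/2})+o(1)<0.86$.

Suppose finally that $q=1$ and all $|h_i|\leq2$. The number of such vectors $(h_i)$ is bounded in terms of $k$, so we may treat them one at a time. The relation defining $(h_i)$ belongs to $\Lambda({\bf m})$, so $m_l\equiv\sum_ih_im_i\pmod N$. The $m_i$ are distinct and nonzero modulo $N$. Hence $(h_i)$ is neither zero nor a standard basis vector. We have
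\[ \xi_l\equiv\sum_{i\in I}h_i\xi_i+O(L^{-3})\pmod L. \]
Let $Y=\sum_ih_iX_i$, where the $X_i$ are independent exponential variables of mean~$1$. Then $\Pr(Y=0)=0$, and bounded convergence gives
\[ \lim_{L\to\infty}{\mathbb E}'e^{-w\xi_l}={\mathbb E}\big(e^{-wY}1_{Y>0}\big). \]
If all $h_i\geq0$, then $\sum_ih_i\geq2$ and the limit is $\prod_i(1+wh_i)^{-1}\leq(1+2w)^{-1}$, so we take $w=\frac12$. Otherwise $\Pr(Y>0)<1$, and we take $w$ so small that $e^w\Pr(Y>0)<1$.
\end{proof}

\begin{lemma}\label{count}
Let ${\mathcal M}\subseteq\{2,\dots,N-1\}$. The rank of $\Lambda({\bf m})$ is at most $k$. The number of $(m_1,\dots,m_k)\in{\mathcal M}^k$ for which it equals $\rho$ is at most $L^{O(1)}|{\mathcal M}|^{k-\rho}$.
\end{lemma}

\begin{proof}
Choose $\rho$ independent generators of $\Lambda({\bf m})$ with entries bounded by $H$, and make them the rows of a matrix. There are $L^{O(1)}$ possible matrices. The matrix still has rank $\rho$ when column $0$ is deleted. For otherwise Cramer's rule would give a vector $(h_0,0,\dots,0)\in\Lambda({\bf m})$ with $0<|h_0|\leq L^{O(1)}$, which is impossible because $m_0\equiv1\pmod N$ and $N\geq2^L$.

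Choose a nonzero $\rho\times\rho$ minor $D$ that avoids column $0$, and fix the $k-\rho$ numbers $m_i$, $i\geq1$, outside its columns. For each remaining $m_i$, the class of $Dm_i$ modulo $N$ is determined. This leaves at most $|D|\leq L^{O(1)}$ choices for $m_i$.
\end{proof}

\section{Proof of Theorem \ref{A}}

By passing to subsequences, it suffices to consider sequences $N=N(L)\geq2^L$ with $N/L!\to\lambda\in[0,\infty]$. If $\lambda<\infty$, put $\kappa=\lambda$ and ${\mathcal M}=\{2,\dots,N-1\}$. If $\lambda=\infty$, fix $\kappa>0$ and let ${\mathcal M}$ consist of the $\lfloor\kappa\,d!\rfloor$ largest elements of $\{2,\dots,N-1\}$. In the second case $m/N=1-o(1/L)$ on ${\mathcal M}$. So in both cases
\begin{equation}\label{mean}
|{\mathcal M}|=O(L!)\qquad\text{and}\qquad\sum_{m\in{\mathcal M}}\frac{(m/N)^d}{d!}\to\kappa.
\end{equation}

Let $Z$ be the number of obstructions in ${\mathcal M}$ for a random $b$. The map $b\mapsto(b_1,\dots,b_d)\bmod N$ is a bijection onto the set of $v$ with $m_0v/N\in\Delta(s_0)$. This set has density
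\[ P_0=\binom Nd N^{-d}=\frac{1+o(1)}{d!}. \]
By \eqref{obs}, $m$ is an obstruction exactly when $mv/N\in\Delta(m/N)$. Hence
\begin{equation}\label{moment}
{\mathbb E}\,Z(Z-1)\cdots(Z-k+1)=\sum\frac{P({\bf m})}{P_0},
\end{equation}
where the sum is over distinct $m_1,\dots,m_k\in{\mathcal M}$.

The terms $e^{-L^2}$ in Corollary~\ref{generic} and Proposition~\ref{degenerate} contribute at most $O(L!^{k+1}e^{-L^2})=o(1)$ to \eqref{moment}. Apart from these, by Proposition~\ref{degenerate} and Lemma~\ref{count}, the tuples for which $\Lambda({\bf m})$ has rank $\rho\geq1$ contribute at most
\[ L^{O(1)}e^{-cL}\big(|{\mathcal M}|/d!\big)^{k-\rho}=o(1). \]

For the other tuples we use Corollary~\ref{generic}. Replacing $s\in[0,1+1/N]$ by $\max(s\pm2d\varepsilon,0)$ changes $s^d$ by $O(L^{-2})$. So the factor with $i=0$ is $(1+o(1))P_0$, and the sum in \eqref{mean} changes by $O(1/L)$. It follows that either product in Corollary~\ref{generic}, divided by $P_0$ and summed over all of ${\mathcal M}^k$, tends to $\kappa^k$. We must remove from this sum the tuples with $\Lambda({\bf m})\neq0$, which include those with repeated entries. By Lemma~\ref{count} they account for at most $L^{O(1)}L!^{k-1}(d!)^{-k}=o(1)$.

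Thus \eqref{moment} tends to $\kappa^k$ for every $k$. By the method of moments, $Z$ converges in distribution to a Poisson variable of mean $\kappa$. When $\lambda<\infty$, Lemma~\ref{crit} gives $\pi(L,N)=\Pr(Z=0)\to e^{-\lambda}$. When $\lambda=\infty$, it gives $\limsup\pi(L,N)\leq e^{-\kappa}$ for every $\kappa$, so $\pi(L,N)\to0$. \qed

\section{Proof of Theorem \ref{B}}

Both problems lie in coNP. A failure of Landau's condition is certified by the values of all the $\lfloor C_j(x)\rfloor$ and $\lfloor D_k(x)\rfloor$ at a point $x\in[0,1)^r$ with $\Phi(x)<0$. The existence of a point with these values is checked by linear programming. A failure of \eqref{Chr} is certified by the residue of $t$ modulo the common denominator.

For hardness we use the following NP-complete problem (\cite{Sc}, \cite[Problem LO4]{GJ}). One is given $\nu\geq3$ and a nonempty family ${\mathcal C}$ of three-element subsets of $\{1,\dots,\nu\}$. One asks whether ${\mathcal C}$ is {\it solvable}, meaning that there is $Y\in\{0,1\}^\nu$ with $\sum_{i\in C}Y_i=1$ for all $C\in{\mathcal C}$.

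Put $Q=\nu+2$, and let $[a]\in\{0,\dots,Q-1\}$ be the residue of $a$ modulo $Q$. Let $\ell_1,\dots,\ell_R$, where $R=2\nu+|{\mathcal C}|$, be the following linear forms in $y_0,\dots,y_\nu$:
\[ y_i\quad\text{and}\quad(Q-1)(y_0+y_i)\quad(1\leq i\leq\nu),\qquad y_0+\sum_{i\in C}y_i\quad(C\in{\mathcal C}). \]

\begin{lemma}\label{discrete}
The family ${\mathcal C}$ is solvable if and only if some $Y\in\{0,\dots,Q-1\}^{\nu+1}$ satisfies $\sum_{j=1}^R[\ell_j(Y)]<Y_0$.
\end{lemma}

\begin{proof}
Suppose the inequality holds, and put $W=Q-Y_0\in\{1,\dots,Q-1\}$. The two forms attached to $i$ contribute $Y_i+[W-Y_i]$. This equals $W$ if $Y_i\leq W$ and $W+Q$ otherwise. So $Y_i\leq W$ for all $i\geq1$, and
\[ (\nu+1)W+\sum_{C\in{\mathcal C}}\Big[\sum_{i\in C}Y_i-W\Big]<\nu+2. \]
This forces $W=1$ and $\sum_{i\in C}Y_i\equiv1\pmod Q$ for all $C$. Since $Q\geq5$, we have a solution. Conversely, a solution together with $Y_0=\nu+1$ gives $\sum_j[\ell_j(Y)]=\nu$.
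\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Put $B=Q^3(Q+R)$. Let $b$ consist of $Q$ copies of each of $Q,QB,\dots,QB^\nu$, together with the numbers $\ell_j(1,B,\dots,B^\nu)$ for $j=1,\dots,R$. This list can be computed in polynomial time. We show that $E_b$ fails to be integral exactly when ${\mathcal C}$ is solvable.

Put $\Psi(x)=\sum_j\{b_jx\}-\{x\}$. Since $\Phi(x)=\Psi(x)-\{Nx\}$ is an integer, $\Phi(x)<0$ if and only if $\Psi(x)<0$. For $i=0,\dots,\nu$ write
\[ \{B^ix\}=\frac{Y_i}Q+\delta_i,\qquad Y_i\in\{0,\dots,Q-1\},\quad0\leq\delta_i<\frac1Q, \]
and let $\delta=\sum_i\delta_i$. The copies of the $QB^i$ contribute $Q^2\delta$ to $\Psi(x)$. If $Q^2\delta<1$, then $0\leq\ell_j(\delta_0,\dots,\delta_\nu)\leq Q\delta<1/Q$ for all $j$. In that case
\begin{equation}\label{Psi}
\Psi(x)=\frac1Q\bigg(\sum_{j=1}^R[\ell_j(Y)]-Y_0\bigg)+\omega,\qquad(Q^2-1)\delta\leq\omega\leq Q(Q+R)\delta.
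\end{equation}

If $\Psi(x)<0$, then $Q^2\delta<\{x\}<1$. So \eqref{Psi} applies, and ${\mathcal C}$ is solvable by Lemma~\ref{discrete}. Conversely, take $Y$ as in that lemma and put $x=\sum_{i=0}^\nu Y_i/(QB^i)$. Since $Q$ divides $B$, this $x$ gives back the same $Y_i$, with all $\delta_i<1/B$. Then $Q(Q+R)\delta<1/Q$, and \eqref{Psi} gives $\Psi(x)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Let $p_1,\dots,p_\nu$ be the first $\nu$ primes greater than $24$. Take as upper parameters
\[ \frac13;\qquad\frac1{p_i},\ \frac3{p_i},\ \frac6{p_i},\ \frac{12}{p_i}\quad(1\leq i\leq\nu);\qquad\sum_{i\in C}\frac1{p_i},\ \ \frac23+\sum_{i\in C}\frac1{p_i}\quad(C\in{\mathcal C}). \]
They lie in $(0,1)$, and their denominators are odd and bounded by a polynomial in~$\nu$. Take lower parameters $\frac12,1,\dots,1$. Condition \eqref{Chr} fails for $t$ exactly when all $\langle t\alpha_j\rangle>\frac12$. Replacing $t$ by $-t$, we see that $f$ is not globally bounded if and only if some $t$ prime to $6p_1\cdots p_\nu$ has $\{t\alpha_j\}<\frac12$ for all $j$.

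Write $\{t/p_i\}=Y_i/3+\delta_i$ with $Y_i\in\{0,1,2\}$ and $0<\delta_i<\frac13$. The parameter $\frac13$ imposes $t\equiv1\pmod3$. The parameters $3/p_i$, $6/p_i$, $12/p_i$ together impose $\delta_i<\frac1{24}$, and $1/p_i$ then imposes $Y_i\in\{0,1\}$. Since $\sum_{i\in C}\delta_i<\frac18$, the two parameters attached to $C$ impose that neither $\sum_{i\in C}Y_i$ nor $2+\sum_{i\in C}Y_i$ be congruent to $2$ modulo~$3$. This says $\sum_{i\in C}Y_i=1$. So such a $t$ yields a solution.

Conversely, let $Y$ be a solution. Each interval $(Y_i/3,Y_i/3+1/24)$ contains a multiple of $1/p_i$. The Chinese remainder theorem then provides a suitable $t\equiv1\pmod6$.
\end{proof}

\section{Proof of Theorem \ref{C}}

We first show that the problem lies in PSPACE. Read the base $p$ digits of $m\in{\mathbb N}^r$, starting with the least significant. After $k$ digits, record the state consisting of all $\lfloor C_j(x)\rfloor$ and $\lfloor D_i(x)\rfloor$, where $x=\{m/p^k\}\in[0,1)^r$. Reading the digit vector $a$ replaces $\lfloor C_j(x)\rfloor$ by $\big\lfloor(\lfloor C_j(x)\rfloor+C_j(a))/p\big\rfloor$, and similarly for the $D_i$. We obtain a finite directed graph whose vertices have polynomial length. Reading zeros leads from every state to the zero state.

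Give each state the weight $\Phi(x)$. By \eqref{Leg}, the numbers $\ord_pE(m)$ are the weights of the closed walks at the zero state. One of them is negative if and only if a simple cycle of negative weight can be reached from that state. A path and such a cycle can be guessed step by step in polynomial space. Savitch's theorem \cite{Sa} now gives membership in PSPACE.

For hardness we proceed in two steps. We first encode a computation by counting patterns in a finite set of integers. We then count these patterns by carries.

There is a deterministic one-tape Turing machine that never leaves the cells occupied by its input and whose acceptance problem is PSPACE-complete \cite[Problem AL3]{GJ}. We may assume that it returns to the first cell before accepting. Fix any machine that operates in this way, and an input of length $\mu$. Encode each cell, together with the state if the head is there, by a fixed number of bits, and add one bit to mark the start. This gives an integer $w=O(\mu)$, a vector $v\in\{0,1\}^w$, and a map $F=(F_1,\dots,F_w):\{0,1\}^w\to\{0,1\}^w$ such that:
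\begin{itemize}
\item each $F_i$ depends on a bounded number of coordinates;
\item $v_1=1$ and $F_1=0$;
\item the second coordinate of the iterate $F^t(v)$ is $1$ if and only if the machine has accepted by time $t$.
\end{itemize}
Constants below depend only on the machine and on $p$.

Put $T=2w+3$. Let $S\subseteq{\mathbb Z}$ be finite, with indicator function $\chi$. Call $k$ a {\it marker\/} if $k,k+1\in S$. Define $c(k)\in\{0,1\}^w$ by $c_i(k)=\chi(k+2i+1)$. At each marker $k$ consider the following $2w+1$ conditions:
\begin{enumerate}
\item[(i)] if $c_1(k)=1$, then $c_i(k)=v_i$ (for $i=1,\dots,w$);
\item[(ii)] if $c_2(k)=0$, then $k+T$ is a marker;
\item[(iii)] if $c_2(k)=0$, then $c_i(k+T)=F_i(c(k))$ (for $i=1,\dots,w$).
\end{enumerate}
Let ${\mathcal E}(S)$ be the total number of violated conditions, minus the number of markers with $c_1(k)=1$.

\begin{lemma}\label{energy}
If the machine accepts, then ${\mathcal E}(S)<0$ for some finite $S\subseteq{\mathbb N}$. If ${\mathcal E}(S)<0$, then the machine accepts within $\max S-\min S$ steps.
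\end{lemma}

\begin{proof}
Suppose the machine first accepts at time $t$. Place markers at $0,T,\dots,tT$, put $c(jT)=F^j(v)$, and include no other elements in $S$. There are no further markers, no condition is violated, and ${\mathcal E}(S)=-1$.

Now let $S$ be arbitrary. From each marker $k$ with $c_1(k)=1$, follow the chain $k,k+T,\dots$, stopping at the first marker where a condition is violated or $c_2=1$. By (ii) all members of the chain are markers, so the chain is finite. By (iii) all members but the first have $c_1=0$, so different chains are disjoint. If ${\mathcal E}(S)<0$, some chain contains no violation. By (i) and (iii) that chain records $v,F(v),\dots$ up to acceptance.
\end{proof}

For a finite nonempty $I\subseteq{\mathbb Z}$ let $N_I(S)=\#\{k\in{\mathbb Z}\mid k+I\subseteq S\}$. Each event counted in ${\mathcal E}(S)$ at $k$ depends on a bounded number of the values $\chi(k),\dots,\chi(k+2T)$, and does not occur when $\chi(k)=0$. Its indicator is therefore a multilinear polynomial in those values, with bounded integer coefficients and no constant term. Summing over $k$ gives
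\begin{equation}\label{expand}
{\mathcal E}(S)=\sum_I\gamma_IN_I(S),\qquad\gamma_I\in{\mathbb Z},\quad\Gamma:=\sum_I|\gamma_I|=O(w).
\end{equation}
Here each $I\subseteq\{0,\dots,2T\}$ has at most $g+1$ elements, for a constant $g\geq1$.

Put $e=g+2$ and $B=p^e$. List the elements of $I$ as $i_0,\dots,i_g$, with repetitions if necessary, and define
\[ A_I=B^{2T-i_0}+(p-1)\sum_{j=1}^{g-1}p^{j-1}B^{2T-i_j},\qquad A'_I=(p-1)p^{g-1}B^{2T-i_g}. \]
Call the numbers $A_I$, $A_I'$ and $A_I+A_I'$ {\it multipliers}. For finite $S\subseteq{\mathbb N}$ put $n(S)=\sum_{k\in S}B^k$.

\begin{lemma}\label{carry}
For $n=n(S)$ one has
\[ \ord_p\binom{(A_I+A'_I)n}{A_In}=N_I(S). \]
For every multiplier $a$, the base $B$ digits of $an$ are at most $p^g$.
\end{lemma}

\begin{proof}
The coefficient of $B^{k+2T}$ in $A_In$ is
\[ \chi(k+i_0)+(p-1)\sum_{j=1}^{g-1}p^{j-1}\chi(k+i_j). \]
This is at most $p^{g-1}$, with equality exactly when all these values of $\chi$ are $1$. The coefficient in $A'_In$ is $(p-1)p^{g-1}\chi(k+i_g)$. The sum of the two coefficients is at most $p^g<B$. Adding them in base $p$ produces one carry if $k+I\subseteq S$ and none otherwise. By Kummer's theorem, the order of the binomial coefficient is the number of carries.
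\end{proof}

Thus the factorial ratio
\[ E_0(n)=\prod_I\binom{(A_I+A'_I)n}{A_In}^{\gamma_I} \]
satisfies $\ord_pE_0(n(S))={\mathcal E}(S)$. It remains to control the integers that are not of the form $n(S)$.

Put $U=e(2T+1)$, and let ${\mathcal I}$ be the set of $i\in\{1,\dots,U\}$ not divisible by $e$. Define
\[ E_1(n)=\prod_{i\in{\mathcal I}}\frac{((p-1+p^i)n)!}{n!^{\,p-1}(p^in)!}. \]
The order at $p$ of the $i$-th factor is the sum of the carries when $p-1$ copies of $n$ are added to $p^in$. In particular, $\ord_pE_1(n(S))=0$.

Write $n=\sum_kn_kp^k$ in base $p$. Call a position $k$ {\it bad\/} if $n_k\geq2$, or if $n_k\neq0$ and $n_{k-i}\neq0$ for some $i\in{\mathcal I}$. In either case $(p-1)n_k+n_{k-i}\geq p$ for some $i\in{\mathcal I}$, so column $k$ of one of these additions produces a carry. The number $\beta(n)$ of bad positions therefore satisfies
\begin{equation}\label{bad}
\beta(n)\leq\ord_pE_1(n).
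\end{equation}

\begin{lemma}\label{clean}
Put $C=3eUp^2\Gamma$. For every $n\in{\mathbb N}$ there are finitely many finite sets $S_u\subseteq{\mathbb N}$ with $n(S_u)\leq n$ such that
\[ \ord_pE_0(n)\geq\sum_u{\mathcal E}(S_u)-C\beta(n). \]
\end{lemma}

\begin{proof}
Let $s(\cdot)$ denote the sum of the base $p$ digits. By Legendre's formula,
\begin{equation}\label{digits}
(p-1)\ord_pE_0(n)=\sum_I\gamma_I\Big(s(A_In)+s(A'_In)-s\big((A_I+A'_I)n\big)\Big).
\end{equation}
Write $n=n'+n''$, where $n''$ consists of the digits in bad positions. The nonzero digits of $n'$ equal $1$, and two of them at distance at most $U$ have positions congruent modulo $e$. Cut $n'$ wherever consecutive nonzero digits are at distance greater than~$U$. This gives $n'=\sum_up^{k_u}n(S_u)$ with $\min S_u=0$.

Let $a$ be a multiplier. By Lemma~\ref{carry}, the nonzero digits of $a\,n(S_u)$ extend at most $2Te+g<U$ places beyond those of $n(S_u)$. So the pieces of $an'$ are separated by zeros. It follows that $s(an')=\sum_us(a\,n(S_u))$, and hence
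\[ \ord_pE_0(n')=\sum_u{\mathcal E}(S_u). \]
Since $p^g<p^{e-1}$, the same lemma shows that every run of nonzero digits in $an'$ has length less than $e$.

Now add $an''$ to $an'$. A carry can start only at a nonzero digit of $an''$. Where the digits of $an''$ are zero, it can continue only along nonzero digits of $an'$. So there are at most $e\,s(an'')$ carries, and
\[ |s(an)-s(an')|\leq(p-1)e\,s(an''). \]
Since $a<p^U$, we have $s(an'')\leq s(a)s(n'')\leq Up^2\beta(n)$. Substituting in \eqref{digits} gives $|\ord_pE_0(n)-\ord_pE_0(n')|\leq C\beta(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $E=E_0E_1^C$. This is a factorial ratio in one variable, with $O(w^3)$ factorials and all coefficients at most $p^{U+1}$. It can be written down in polynomial time. If the machine accepts, then $\ord_pE(n(S))={\mathcal E}(S)<0$ for the set $S$ of Lemma~\ref{energy}. Conversely, \eqref{bad} and Lemma~\ref{clean} give
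\begin{equation}\label{final}
\ord_pE(n)\geq\sum_u{\mathcal E}(S_u)
\end{equation}
for every $n$. So if $\ord_pE(n)<0$, then some ${\mathcal E}(S_u)$ is negative and the machine accepts. Thus $E$ is $p$-integral exactly when the machine does not accept. Since PSPACE is closed under complements, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Apply the construction to a binary counter, which accepts an input of length $\mu$ only after at least $2^\mu$ steps. The resulting ratio is not $p$-integral. If $\ord_pE(n)<0$, then \eqref{final} and Lemma~\ref{energy} give a set $S_u$ with $\max S_u\geq2^\mu$, so $n\geq B^{2^\mu}$. Take $X=p^{U+1}$ and note that $\log X$ and $w$ both have the order of magnitude of $\mu$.
\end{proof}

\section{Examples}

{\bf Example 1.} For Chebyshev's ratio, $N=30$ and $b=(15,10,6)$. For every $m$,
\[ \Big\langle\frac m2\Big\rangle+\Big\langle\frac m3\Big\rangle+\Big\langle\frac m5\Big\rangle\geq\frac{31}{30}, \]
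so Lemma~\ref{crit} shows that there is no obstruction. This argument uses the fact that the $b_j$ divide $N$. Theorem~\ref{A} shows that no such arithmetic relation is needed when $L$ is large. If $N$ is any integer between $2^L$ and $(L-1)!$, prime or not, then almost all ratios \eqref{Eb} are integral. For $N=L!$ the proportion tends to $1/e$, and for $N\geq(L+1)!$ it tends to $0$.

\medskip
{\bf Example 2.} Adolphson and Sperber \cite[Section 7]{AS} attach to the ratio \eqref{E} a configuration $A$ and a family of $A$-hypergeometric series $F_u$. Suppose no form occurs in both the numerator and the denominator. They show that Landau's condition holds exactly when the least degree of an interior lattice point of the cone spanned by $A$ is $r+J$ \cite[Proposition 7.16]{AS}. They also show that all the $F_u$ then have integral coefficients \cite[Proposition 7.19]{AS}. Conversely, the values of $E$ are, up to sign, the coefficients of one of the $F_u$.

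For the ratios \eqref{Eb} with all $b_j\geq2$ we have $r+J=3$. These include the ratios constructed in Section~5, and all but a proportion $o(1)$ of those in Theorem~\ref{A}. So simultaneous integrality of the series $F_u$ attached to \eqref{Eb} obeys the law of Theorem~\ref{A}, and deciding it is coNP-complete.

\medskip
{\bf Example 3.} The simplex with vertices at $0$ and the standard basis vectors of ${\mathbb R}^L$ contains no other point of the lattice ${\mathbb Z}^L+{\mathbb Z}\,b/N$ exactly when
\begin{equation}\label{empty}
\sum_{j=1}^L\{mb_j/N\}>1\qquad\text{for }0<m<N.
\end{equation}
Take $b$ as in Section~5. If ${\mathcal C}$ is solvable, then \eqref{empty} fails by Lemma~\ref{crit}. Conversely, suppose it fails at $m$, and put $x=m/N$. Then $\Psi(x)=0$ and \eqref{Psi} applies. If $\delta=0$, then $Y_0\geq1$ and $Y_1=\dots=Y_\nu=0$, which gives $\sum_j[\ell_j(Y)]>Y_0$, a contradiction. So $\delta>0$ and $\omega>0$, and ${\mathcal C}$ is solvable by Lemma~\ref{discrete}. The same reduction therefore applies to the emptiness of lattice simplices, for which Seb\H{o} \cite{Se} asked for a good characterization. We claim no priority for this by-product.

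\end{document}
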